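\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of long time existence for the 2D compressible Euler
equations of Chaplygin gases with non-zero vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
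\maketitle

\begin{abstract}
Hou and Yin proved that a small smooth perturbation of a 2D Chaplygin gas at
rest, with initial vorticity of size $\delta$, stays smooth up to time
$\kappa/\delta$, however small $\delta$ is compared with the perturbation. In
this paper we give a short self-contained proof of their theorem. It needs
weaker assumptions, and it allows $\kappa$ to be any prescribed number. The
ingredients are one bilinear estimate, which produces a global irrotational
flow; one ghost weight inequality, which controls in $H^3$ the distance to that
flow; and the Strichartz estimate for the free wave equation. The vorticity
enters only through the bounds on its $L^2$ and $L^\infty$ norms given by its
transport equation.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the isentropic Euler system
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\p_t\rho+\dive(\rho u)=0,\\
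&\p_t(\rho u)+\dive(\rho u\otimes u)+\nabla P=0,\\
&(\rho,u)(0,x)=(\bar\rho+\rho^0(x),u^0(x)),\qquad x\in\R^2,
\end{aligned}
\right.
\end{equation}
for the density $\rho>0$ and the velocity $u=(u_1,u_2)$. Here $\bar\rho>0$ is a
constant, and the pressure obeys the Chaplygin law, normalized so that the sound
speed at rest is one:
\begin{equation}\label{Chaplygin}
P(\rho)=P_0-\frac{\bar\rho^2}{\rho}.
\end{equation}
For classical solutions, the substitution $\sigma=1-\bar\rho/\rho$ turns
\eqref{Euler}--\eqref{Chaplygin} into
\begin{equation}\label{reduced}
\left\{
\begin{aligned}
&\p_t\sigma+\dive u=\sigma\dive u-u\cdot\nabla\sigma,\\
&\p_tu+\nabla\sigma=\sigma\nabla\sigma-u\cdot\nabla u.
\end{aligned}
\right.
\end{equation}
We write $U=(\sigma,u)$, and $U^0=(\sigma^0,u^0)$ with
$\sigma^0=\rho^0/(\bar\rho+\rho^0)$.

When $\curl u^0:=\p_1u^0_2-\p_2u^0_1$ vanishes, the velocity potential solves a
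quasilinear wave equation with both null conditions. Small solutions are then
global, by Alinhac \cite{Alinhac01} for compactly supported data and by Hou and
Yin \cite{HY20} for decaying data; see also \cite{CLM18,CLXZ,Li}. This is in
contrast with polytropic gases, for which small solutions can break down
\cite{Alinhac93}.

When $\curl u^0\not\equiv0$, the global existence suggested by Majda's conjecture
\cite[p.~89]{Majda} is known for axisymmetric flows \cite{HY19,WZZ} and is open
in general; see the discussion in \cite{GY}. Without symmetry, Sideris
\cite{Sideris97} obtained the lower bound $c\,\ve^{-\min\{1+\alpha,2\}}$ for the
lifespan when the data have size $\ve$ and the vorticity has size
$\ve^{1+\alpha}$. Hou and Yin \cite{HY21} showed that for Chaplygin gases the
lower bound depends on the vorticity alone. They fix integers $N_1\ge13$ and
$N_1+2\le N\le2N_1-11$, and measure the data by
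\begin{align}
\ve={}&\sum_{k\le N}\|(\w{x}\nabla)^kU^0\|_{L^2}
+\sum_{k\le N_1-1}\|\w{x}^2(\w{x}\nabla)^k\Delta^{-1}\dive u^0\|_{L^1}\nonumber\\
&+\sum_{k\le N_1-2}\big\|\w{x}^2(\w{x}\nabla)^k
\big(\Delta^{-1}\curl(u^0\curl u^0),U^0\big)\big\|_{L^1},\label{eps}\\
\delta={}&\sum_{k\le N-1}\|\w{x}(\w{x}\nabla)^k\curl u^0\|_{L^2}
+\sum_{k\le N_1}\ \sum_{p=\frac{10}9,\frac{10}7,5}
\|\w{x}^8(\w{x}\nabla)^k\curl u^0\|_{L^p},\label{delta}
\end{align}
where $\w{x}=(1+|x|^2)^{1/2}$. Their Theorem 1.1 is the following statement for
one small value of $\kappa$.

\begin{theorem}\label{thm:main}
For every $\kappa>0$ there are $\ve_0,\delta_0>0$ such that, if $\ve\le\ve_0$ and
$\delta\le\delta_0$, then \eqref{Euler}--\eqref{Chaplygin} has a solution with
$(\rho-\bar\rho,u)\in C([0,\kappa/\delta];H^N(\R^2))$. If $\delta=0$, the
solution is global.
\end{theorem}

We derive it from a stability statement for irrotational flows.

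\begin{theorem}\label{thm:stab}
For every $\kappa>0$ there are $\eta_0,\nu_0>0$ with the following property. Let
$\bar U^0=(\bar\sigma^0,\bar u^0)\in C_0^\infty(\R^2)$ satisfy
\begin{equation}\label{data}
\curl\bar u^0=0,\qquad
\sum_{k\le7}\|\w{x}^{k+\frac34}\nabla^k\bar U^0\|_{L^2}\le\eta,\qquad
0<\eta\le\eta_0 .
\end{equation}
Let $s\ge4$ be an integer, and let $U^0\in H^s(\R^2)$ satisfy
$\|U^0-\bar U^0\|_{H^3}\le\nu$ with $0<\nu\le\nu_0$. Then \eqref{reduced} has a
solution $U\in C([0,\kappa/\nu];H^s(\R^2))$ with data $U^0$, and
$|\sigma|\le\frac12$.
\end{theorem}

\begin{remark}
The constants do not depend on the support of $\bar U^0$, which is why
Theorem~\ref{thm:stab} also covers data without compact support. No relation
between $\eta$ and $\nu$ is required, and the perturbation $U^0-\bar U^0$ carries
no spatial weight.
\end{remark}

\begin{remark}
Apart from $U^0\in H^N$, only the two bounds \eqref{used} below are taken from
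\eqref{eps}--\eqref{delta}. In particular, the term
$\Delta^{-1}\curl(u^0\curl u^0)$ plays no role.
\end{remark}

Let us comment on the proof. In \cite{HY21} the vector fields act on the full
rotational solution. This requires weighted $L^p$ estimates for many derivatives
of the vorticity. These in turn require improved decay of the velocity, which is
obtained from a wave equation with a nonlocal source and weighted
$L^\infty$-$L^\infty$ estimates. All of these steps are avoided here, by the
following two observations.

$\bullet$ Vector fields need only act on an irrotational flow $\bar U$. For such
a flow the nonlinearity of \eqref{reduced} decays like $t^{-3/2}$ in a weighted
$L^2$ space (Lemma~\ref{lem:bilinear}), and global existence follows at once.

$\bullet$ The difference $V=U-\bar U$ does not have to stay of size $\nu$; it may
lose a small power of $\nu$. The ghost weight inequality gives
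\[
\|V(t)\|_{H^3}\ls\nu\,t^{C\eta}\exp\Big(C\int^t\|V\|_{W^{1,\infty}}\,d\tau\Big).
\]
The acoustic part of $V$ disperses, which makes up for the lost power. The
solenoidal part is determined by the transported vorticity, which bounds it in
$W^{1,\infty}$ by $\nu\log(e+\|V\|_{H^3}/\nu)$. Over a time $\kappa/\nu$, this
logarithm only multiplies the small exponent $C\eta$ by a constant.

The individual tools are known. The ghost weight is due to Alinhac
\cite{Alinhac01}, and letting it grow outside the light cone is an idea of
Lindblad and Rodnianski \cite{LR10}. The vector fields, and the use of an
irrotational flow as an approximation, follow Sideris \cite{Sideris97}. Our
projection $G$ is equivalent to the good unknown $u-\sigma x/|x|$ of \cite{HY21}.
Lemma~\ref{lem:KS} is an estimate of Klainerman--Sideris type \cite{KS96,ST06}.
For scalar wave equations with compactly supported data, a bound like
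Lemma~\ref{lem:bilinear} appears in \cite{Li}. Combining Strichartz estimates
with the logarithmic inequality of Beale, Kato and Majda \cite{BKM} is a method
from the low Mach number limit \cite{DH03,HS12}, and summing Strichartz estimates
over short time intervals is a device used in \cite{BC99}. The contribution of
this paper is the reduction described in the two observations above.

Section~\ref{sec:pre} fixes the notation and records the null structure.
Section~\ref{sec:decay} contains the estimates for curl-free fields. In
Section~\ref{sec:energy} we prove the energy inequality and construct $\bar U$.
Both theorems are proved in Section~\ref{sec:proof}.

\section{Some preliminaries}\label{sec:pre}

From now on the data for \eqref{reduced} are placed at $t=1$, and $t\ge1$. We put
\[
r=|x|,\quad\omega=x/r,\quad q=r-t,\quad
\p_\theta=x_1\p_2-x_2\p_1,\quad v^\perp=(-v_2,v_1).
\]
The index $j$ is summed over $1,2$. A \emph{field} is an $\R^3$-valued function
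$V=(\vartheta,v)$ of $(t,x)$, and it is \emph{curl-free} if $\curl v=0$.

\subsection{The null structure and the vector fields}

For $\xi\in\R^2$ define the symmetric matrix $A(\xi)=\xi_jA_j$ by
$A(\xi)(\vartheta,v)=(\xi\cdot v,\vartheta\xi)$. Set
\[
L=\p_t+A_j\p_j,\qquad M_j(\vartheta,v)=\vartheta A_j-v_jI,\qquad
Q(X,Y)=M_j(X)\p_jY.
\]
Then \eqref{reduced} is the symmetric hyperbolic system
\begin{equation}\label{system}
LU=Q(U,U).
\end{equation}

The matrix $A(\omega)$ has the eigenvalues $1,0,-1$, and $e=(1,\omega)$ is an
eigenvector for $1$. Let $G$ be the orthogonal projection of $\R^3$ onto
$e^\perp$. Then
\begin{equation}\label{positive}
Z\cdot(I-A(\omega))Z\ge|GZ|^2.
\end{equation}
Since $M_j(e)=A_j-\omega_jI$, we have $\omega_jM_j(e)e=0$, and
$e\cdot M_j(e)e=0$ for each $j$. Splitting every argument into a multiple of $e$
and its image under $G$, we obtain for $X,Y,Z\in\R^3$
\begin{align}
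|\omega_jM_j(X)Y|&\ls|GX||Y|+|X||GY|,\label{null2}\\
|Z\cdot M_j(X)Y|&\ls|GX||Y||Z|+|X||GY||Z|+|X||Y||GZ|.\label{null3}
\end{align}

We use the operators $\Gamma\in\{\p_1,\p_2,\Omega,S\}$, where
\[
\Omega V=\p_\theta V-(0,v^\perp),\qquad S=t\p_t+r\p_r .
\]
They preserve curl-free fields. The rotation $\Omega$ commutes with $G$. By
translation, rotation and scaling invariance,
\[
L\Gamma=\Gamma'L,\qquad\Gamma'Q(X,Y)=Q(\Gamma X,Y)+Q(X,\Gamma Y),
\]
where $S'=S+1$ and $\Gamma'=\Gamma$ otherwise. Let $\Gamma^a$ denote a word of
length $|a|$ in the four operators. A smooth solution of \eqref{system} satisfies
\begin{equation}\label{commuted}
L\Gamma^aU=\sum_{b\sqcup c=a}Q(\Gamma^bU,\Gamma^cU),
\end{equation}
where the sum runs over the $2^{|a|}$ ways of splitting $a$ into two subwords.

\subsection{Weights and norms}

We need two weights,
\[
m_0(q)=\pi+\arctan q,\qquad m_1(q)=m_0(q)+\max\{q,0\}^{3/2}.
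\]
Both satisfy
\begin{equation}\label{weight}
m\ge1,\qquad\w{q}^{-2}m\ls m'\ls\w{q}^{-1}m .
\end{equation}
Moreover $m_0$ is bounded, and $\int_q^\infty m_1^{-1}\ls\w{q}$. Write
$\|V\|_m^2=\int m(r-t)|V|^2\,dx$, and for $k\ge1$ define
\[
\cN_k(V)=\sum_{|a|\le k}\|\Gamma^aV\|_{m_1}
+t\sum_{|a|\le k-1}\|L\Gamma^aV\|_{m_1}.
\]
This is a function of $t$, and $\cN_k(\Gamma^bV)\le\cN_{k+|b|}(V)$.

Let $\|f\|_{(r)}$ be the norm of $\omega\mapsto f(t,r\omega)$ in
$L^2(\mathbb S^1)$. For a smooth field $f$ with compact support in $x$,
integration in $r$ and the Sobolev inequality on the circle give
\begin{equation}\label{circle}
r\|f\|_{(r)}^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2},\qquad
\sup_{|x|=r}|f|\ls\|f\|_{(r)}+\|\Omega f\|_{(r)} .
\end{equation}

\subsection{Standard results}

Besides the Sobolev, Ladyzhenskaya and Bernstein inequalities, we quote three
classical facts.

\smallskip
(a) \emph{Local theory} \cite[Chapter 2]{Majda}. For data in $H^s$, $s\ge3$,
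system \eqref{system} has a unique maximal solution
$U\in C([1,T^*);H^s)\cap C^1([1,T^*);H^{s-1})$. If $T^*<\infty$, then
$\|U(t)\|_{W^{1,\infty}}$ is unbounded on $[1,T^*)$. For $C_0^\infty$ data the
solution is smooth, and has compact support in $x$ on compact time intervals.

\smallskip
(b) \emph{The commutator inequality} \cite[Chapter 2]{Majda}. For $|\alpha|\le3$,
\begin{equation}\label{Moser}
\|\p^\alpha(fg)-f\p^\alpha g\|_{L^2}\ls
\|\nabla f\|_{L^\infty}\|g\|_{H^2}+\|f\|_{H^3}\|g\|_{L^\infty}.
\end{equation}
Here and below $\p^\alpha$ is a spatial derivative.

\smallskip
(c) \emph{Strichartz's inequality} \cite{Strichartz}. With $|D|=\sqrt{-\Delta}$,
one has $\|e^{\pm it|D|}f\|_{L^6(\R\times\R^2)}\ls\||D|^{1/2}f\|_{L^2}$. Since
$(1-\Delta)^{-1/4}$ maps $L^6(\R^2)$ into $L^\infty(\R^2)$, it follows that
\begin{equation}\label{Strichartz}
\|e^{\pm it|D|}f\|_{L^6(\R;W^{1,\infty})}\ls\|f\|_{H^2}.
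\end{equation}

\smallskip
Finally, the curl of the second equation in \eqref{reduced} is
\begin{equation}\label{vorticity}
\p_t\zeta+\dive(\zeta u)=0,\qquad\zeta=\curl u .
\end{equation}
In particular, curl-free data give curl-free solutions.

\section{Estimates for curl-free fields}\label{sec:decay}

In this section all fields are smooth, curl-free and compactly supported in $x$.
They need not solve any equation. Let $B_t=\{r\le t/2\}$, and put
\[
R(V)=\sum_{|a|\le1}|\Gamma^aV|+t|LV|,\qquad
H(V)=|V|+t\w{q}^{-1}|GV| .
\]
Note that $\|R(V)\|_{m_1}\le\cN_1(V)$. The Sobolev constants of the discs $B_t$
are uniform in $t\ge1$.

\subsection{Weighted and pointwise estimates}

\begin{lemma}\label{lem:KS}
We have
\begin{gather}
\w{q}|\nabla V|+r|G\nabla V|\ls R(V)\qquad\text{for }r\ge t/2,\label{ext}\\
t\|\nabla V\|_{L^2(B_t)}+t^{\frac12}\|V\|_{L^4(B_t)}\ls\cN_1(V).\label{int}
\end{gather}
\end{lemma}

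\begin{proof}
Both bounds come from the identity
\begin{equation}\label{identity}
x\cdot\nabla V-tA_j\p_jV=SV-tLV .
\end{equation}
Since $\nabla=\omega\p_r+r^{-1}\omega^\perp\p_\theta$, it can be written as
\[
(rI-tA(\omega))\p_rV=SV-tLV+\tfrac trA(\omega^\perp)\p_\theta V .
\]
For $r\ge t/2$ the right side is $O(R(V))$. The matrix on the left has the
eigenvalue $q$ on $e$, and the eigenvalues $r$ and $r+t$ on $e^\perp$. As
$|q|\le r$, we get $|q||\p_rV|+r|G\p_rV|\ls R(V)$. Together with
$|\nabla V|+|\p_\theta V|\ls R(V)$ and $\w{q}\ls r$, this proves \eqref{ext}.

Next let $W=\chi(x/t)V$, where $0\le\chi\le1$ is smooth, equals $1$ for
$|x|\le\frac12$, and vanishes for $|x|\ge\frac34$. By Plancherel's theorem,
\[
\|\nabla W\|_{L^2}^2=\|A_j\p_jW\|_{L^2}^2+\|\curl(\chi(x/t)v)\|_{L^2}^2 ,
\]
and $|\curl(\chi(x/t)v)|\ls t^{-1}|V|$. Using \eqref{identity}, we find
\[
t\|\nabla W\|_{L^2}\le\|x\cdot\nabla W\|_{L^2}+C\cN_1(V)
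\le\tfrac34t\|\nabla W\|_{L^2}+C\cN_1(V).
\]
Hence $t\|\nabla W\|_{L^2}\ls\cN_1(V)$. Now \eqref{int} follows from
$\|W\|_{L^4}^2\ls\|W\|_{L^2}\|\nabla W\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:decay}
We have
\begin{gather}
\sup_{r\ge t/2}\|H(V)\|_{(r)}\ls t^{-\frac12}\cN_1(V),\qquad
\|H(V)\|_{L^\infty(\R^2)}\ls t^{-\frac12}\cN_2(V),\label{H}\\
|\nabla V|\ls\big(t^{-\frac12}\w{q}^{-1}+t^{-1}\big)\cN_3(V),\qquad
|G\nabla V|\ls t^{-1}\cN_3(V).\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
Let $r\ge t/2$. By \eqref{circle}, $\|V\|_{(r)}\ls t^{-1/2}\cN_1(V)$. Since $G$
does not depend on $r$, we may integrate \eqref{ext} from infinity and use the
Cauchy--Schwarz inequality:
\[
\|GV\|_{(r)}\ls\int_r^\infty\|R(V)\|_{(r')}\frac{dr'}{r'}
\le\|R(V)\|_{m_1}\Big(\int_r^\infty\frac{dr'}{r'^3\,m_1(r'-t)}\Big)^{\frac12}
\ls t^{-\frac32}\w{q}^{\frac12}\cN_1(V).
\]
This proves the first bound in \eqref{H}. Applying it to $V$ and $\Omega V$ and
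using \eqref{circle}, we get the second bound for $r\ge t/2$. Applying
\eqref{circle} to $\Gamma^aV$, $|a|\le1$, and to $tLV$ gives
$R(V)\ls t^{-1/2}\cN_3(V)$. By \eqref{ext}, this proves \eqref{grad} for
$r\ge t/2$.

In $B_t$ we have $\w{q}\ge t/2$, so $H(V)\ls|V|$. By \eqref{int},
\[
\|V\|_{L^\infty(B_t)}\ls\|V\|_{W^{1,4}(B_t)}\ls t^{-\frac12}\cN_2(V),\qquad
\|\nabla V\|_{L^\infty(B_t)}\ls\|\nabla V\|_{H^2(B_t)}\ls t^{-1}\cN_3(V).
\]
This completes the proof.
\end{proof}

\subsection{The bilinear estimate}

\begin{lemma}\label{lem:bilinear}
We have
\[
\|Q(X,Y)\|_{m_1}\ls t^{-\frac32}
\min\big\{\cN_2(X)\cN_1(Y),\ \cN_1(X)\cN_2(Y)\big\}.
\]
\end{lemma}

\begin{proof}
In $B_t$ the weight is bounded. There $\|Q(X,Y)\|_{L^2(B_t)}$ is controlled by
each of
\[
\|X\|_{L^\infty}\|\nabla Y\|_{L^2(B_t)}\qquad\text{and}\qquad
\|X\|_{L^4(B_t)}\|\nabla Y\|_{H^1(B_t)} ,
\]
and \eqref{int} and \eqref{H} give the two bounds.

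For $r\ge t/2$, \eqref{null2} and \eqref{ext} yield
\[
|Q(X,Y)|\ls|GX||\p_rY|+|X|\big(|G\p_rY|+r^{-1}|\p_\theta Y|\big)
\ls t^{-1}H(X)R(Y).
\]
The first bound follows by placing $H(X)$ in $L^\infty$. For the second, use
\[
\|H(X)R(Y)\|_{(r)}\le\|H(X)\|_{(r)}\sup_{|x|=r}R(Y)
\ls t^{-\frac12}\cN_1(X)\sup_{|x|=r}R(Y).
\]
By \eqref{circle} and $\Omega L=L\Omega$, the radial function
$\sup_{|x|=r}R(Y)$ has $\|\cdot\|_{m_1}$ norm $O(\cN_2(Y))$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{The ghost weight inequality}

We say that a field $U$ \emph{decays with constant $\lambda$} if, for
$1\le|\beta|\le4$,
\begin{equation}\label{decay}
\begin{aligned}
|U|&\le\lambda t^{-\frac12},&|GU|&\le\lambda t^{-1}\w{q},\\
|\p^\beta U|&\le\lambda\big(t^{-\frac12}\w{q}^{-1}+t^{-1}\big),\qquad
&|G\p^\beta U|&\le\lambda t^{-1}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:decay}, a field as in Section~\ref{sec:decay} decays with
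constant $C\sup_t\cN_6(U)$.

\begin{lemma}\label{lem:ghost}
Let $m\in\{m_0,m_1\}$, and let $U$ decay with constant $\lambda$. Let
$Z=(Z_i)$ be a finite family of fields in $C_tH^1\cap C^1_tL^2$, compactly
supported in $x$ if $m=m_1$, such that
\[
LZ_i=Q(U,Z_i)+K_i+F_i .
\]
Assume that each $K_i$ is a sum of terms $M_j(\p^\beta U)Z_l$ and
$M_j(Z_l)\p^\beta U$ with $1\le|\beta|\le4$. If $\lambda$ is small enough, then
\begin{equation}\label{ghost}
\frac d{dt}\|Z\|_m^2\le\frac{C\lambda}t\|Z\|_m^2+2\sum_i\int mZ_i\cdot F_i\,dx .
\end{equation}
The constant $C$ and the smallness of $\lambda$ depend only on the number of
fields and of terms.
\end{lemma}

\begin{proof}
Multiply the equation by $2mZ_i$ and integrate by parts. Since $A_j$ and $M_j(U)$
are symmetric,
\[
\frac d{dt}\|Z_i\|_m^2+\int m'Z_i\cdot(I-A(\omega))Z_i\,dx
=\int mZ_i\cdot\Big\{2F_i+2K_i
-M_j\Big(\p_jU+\frac{m'}m\omega_jU\Big)Z_i\Big\}dx .
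\]
Apart from $F_i$, every term on the right is a trilinear form as in
\eqref{null3}. Two of its arguments belong to the family $Z$. By \eqref{weight}
and \eqref{decay}, the third argument $X$ satisfies
\[
|X|\ls\lambda\big(t^{-\frac12}\w{q}^{-1}+t^{-1}\big),\qquad|GX|\ls\lambda t^{-1}.
\]
So each of these integrands is bounded by
\[
C\lambda m\big(t^{-1}|Z|^2+t^{-\frac12}\w{q}^{-1}|Z||GZ|\big)
\ls\lambda t^{-1}m|Z|^2+\lambda m'|GZ|^2 .
\]
After summation over $i$, the last term is absorbed on the left by
\eqref{positive}.
\end{proof}

\subsection{The global irrotational flow}

\begin{lemma}\label{lem:global}
If $\bar U^0\in C_0^\infty$ satisfies \eqref{data} with $\eta$ small enough, then
the solution $\bar U$ of \eqref{system} with data $\bar U^0$ is global and decays
with constant $C\eta$. The constant $C$ and the smallness of $\eta$ are absolute.
\end{lemma}

\begin{proof}
We drop the bar and write $\cN_k=\cN_k(U)$. The solution is smooth, curl-free and
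compactly supported in $x$, so $\cN_7$ is continuous on $[1,T^*)$.

First, $\cN_7(1)\ls\eta$. Indeed, use \eqref{system} to eliminate time
derivatives. At $t=1$, each function occurring in $\cN_7$ is then a linear
combination of products $x^\gamma\p^{\beta_1}U\cdots\p^{\beta_n}U$ of components,
with $n\ge1$ and $|\gamma|\le\sum|\beta_i|\le7$. All factors but one have
$|\beta_i|\le3$, and these satisfy
$\|\w{x}^{|\beta_i|}\p^{\beta_i}U\|_{L^\infty}\ls\eta$. The remaining factor is
estimated by \eqref{data}, since $m_1(r-1)^{1/2}\ls\w{x}^{3/4}$.

Now assume that on some interval $[1,T]$
\begin{equation}\label{boot1}
\cN_7(t)\le\eta^{\frac23}t^{\frac18}.
\end{equation}
If $|b|,|c|\le6$ and $|b|+|c|\le7$, then $|b|\le3$ or $|c|\le3$, and
Lemma~\ref{lem:bilinear} gives
\begin{equation}\label{source}
\|Q(\Gamma^bU,\Gamma^cU)\|_{m_1}\ls t^{-\frac32}\cN_7^2\le\eta\,t^{-\frac54}.
\end{equation}

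For $|a|\le6$, this covers all the terms in \eqref{commuted}, so
$\|L\Gamma^aU\|_{m_1}\ls\eta t^{-5/4}$. Lemma~\ref{lem:ghost} with zero
background field gives $\|\Gamma^aU\|_{m_1}\ls\eta$. Therefore $\cN_6\ls\eta$,
and $U$ decays with constant $C\eta$ on $[1,T]$.

For $|a|=7$, the fields $Z_a=\Gamma^aU$ satisfy
\[
LZ_a=Q(U,Z_a)+M_j(Z_a)\p_jU+F_a,\qquad\|F_a\|_{m_1}\ls\eta\,t^{-\frac54},
\]
by \eqref{commuted} and \eqref{source}. Lemma~\ref{lem:ghost} and Gronwall's
inequality give $\|Z_a\|_{m_1}\ls\eta t^{C\eta}$. Altogether
$\cN_7(t)\le C\eta t^{C\eta}$, which is at most $\frac12\eta^{2/3}t^{1/8}$ for
small $\eta$. By continuity, \eqref{boot1} and the decay hold on $[1,T^*)$. Thus
$\|U\|_{W^{1,\infty}}$ is bounded, and $T^*=\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:stab} and \ref{thm:main}}\label{sec:proof}

In this section constants may depend on $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
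Let $\bar U$ be given by Lemma~\ref{lem:global}, and let $U$ be the maximal $H^s$
solution with data $U^0$. The difference $V=U-\bar U=(\vartheta,v)$ solves
\begin{equation}\label{V}
LV=Q(\bar U,V)+Q(V,\bar U)+Q(V,V).
\end{equation}
Put $y(t)=\|V(t)\|_{H^3}$, so that $y(1)\le\nu<1$. Let $T<T^*$ with
$T\le1+\kappa/\nu$, and assume that
\begin{equation}\label{boot2}
y(t)\le\nu^{\frac{11}{12}}\qquad\text{on }[1,T].
\end{equation}
Then $T\ls\nu^{-1}$, and $|\sigma|\le\frac12$ if $\eta_0$ and $\nu_0$ are small.

\medskip\noindent\underline{Step 1: the energy.}
The fields $Z_\alpha=\p^\alpha V$, $|\alpha|\le3$, satisfy the hypotheses of
Lemma~\ref{lem:ghost} with background $\bar U$, weight $m_0$ and
$F_\alpha=\p^\alpha Q(V,V)$. Indeed, by the Leibniz rule,
$\p^\alpha\{Q(\bar U,V)+Q(V,\bar U)\}-Q(\bar U,Z_\alpha)$ has the form required
of $K_\alpha$. Write
$F_\alpha=M_j(V)\p_jZ_\alpha+[\p^\alpha,M_j(V)]\p_jV$. Integrating the first term
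by parts and applying \eqref{Moser} to the second, we get
\[
\Big|\int m_0Z_\alpha\cdot F_\alpha\,dx\Big|\ls\|V\|_{W^{1,\infty}}\,y^2 .
\]
Since $\|Z\|_{m_0}$ is comparable to $y$, \eqref{ghost} gives
\begin{equation}\label{energyV}
y(t)\le C\nu\,t^{C\eta}\exp\Big(C\int_1^t\|V\|_{W^{1,\infty}}\,d\tau\Big).
\end{equation}

\medskip\noindent\underline{Step 2: the acoustic part.}
Split $V=V_++V_-+V_0$ on the Fourier side, using the orthogonal projections onto
the eigenspaces of $A(\xi)$ for $|\xi|$, $-|\xi|$ and $0$. Then
$(\p_t\pm i|D|)V_\pm=(LV)_\pm$ and $V_0=(0,\PP v)$, where $\PP$ is the projection
onto divergence-free vector fields. By \eqref{V}, \eqref{decay} and
\eqref{boot2}, and because $\nu^{11/12}\ls t^{-1/2}$,
\[
\|LV\|_{H^2}\ls\big(\|\bar U\|_{W^{3,\infty}}+y\big)y
\ls t^{-\frac12}\nu^{\frac{11}{12}} .
\]
For integers $1\le n\le\sqrt T$, let $I_n=[n^2,(n+1)^2]\cap[1,T]$. Then
$|I_n|\le3n$ and $\int_{I_n}t^{-1/2}dt\le2$. Duhamel's formula and
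\eqref{Strichartz} give
\[
\|V_\pm\|_{L^6(I_n;W^{1,\infty})}
\ls\|V(n^2)\|_{H^2}+\int_{I_n}\|LV\|_{H^2}\,dt\ls\nu^{\frac{11}{12}} .
\]
By H\"older's inequality on each $I_n$,
\begin{equation}\label{acoustic}
\int_1^T\|V_\pm\|_{W^{1,\infty}}\,dt
\ls\nu^{\frac{11}{12}}\sum_{n\le\sqrt T}n^{\frac56}
\ls(\nu T)^{\frac{11}{12}}\ls1 .
\end{equation}

\medskip\noindent\underline{Step 3: the solenoidal part.}
Since $\bar U$ is curl-free, $\curl v=\curl u=\zeta$. By \eqref{vorticity} and
the conservation of mass, $\zeta/\rho$ is transported by $u$. So
$\|\zeta/\rho\|_{L^\infty}$ and $\int\rho\,|\zeta/\rho|^2dx$ are constant. As
$\rho/\bar\rho=(1-\sigma)^{-1}\in[\frac23,2]$, we obtain
\[
\|\zeta(t)\|_{L^2}+\|\zeta(t)\|_{L^\infty}\ls\|\zeta(1)\|_{H^2}\ls\nu .
\]
Let $\Delta_k$, $k\in\mathbb Z$, be the Littlewood--Paley projections. From
$\PP v=\nabla^\perp\Delta^{-1}\zeta$ and Bernstein's inequalities,
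\[
\|\Delta_k\PP v\|_{L^\infty}\ls\|\zeta\|_{L^2},\qquad
\|\nabla\Delta_k\PP v\|_{L^\infty}\ls\|\zeta\|_{L^\infty}.
\]
Bernstein's inequality also gives
$\|\Delta_k\PP v\|_{W^{1,\infty}}\ls2^k(1+2^k)\|\Delta_kv\|_{L^2}\ls2^{-|k|}y$.
Hence
\begin{equation}\label{solenoidal}
\|V_0\|_{W^{1,\infty}}\ls\sum_{k\in\mathbb Z}\min\{\nu,2^{-|k|}y\}\ls\nu h,
\qquad h:=\log\Big(\mathrm e+\frac y\nu\Big).
\end{equation}

\medskip\noindent\underline{Step 4: conclusion.}
Insert \eqref{acoustic} and \eqref{solenoidal} into \eqref{energyV} and take
logarithms. Since $t\ls\nu^{-1}$,
\[
h(t)\le C+C\eta\log\frac1\nu+C\nu\int_1^th\,d\tau .
\]
As $\nu(T-1)\le\kappa$, Gronwall's inequality gives
$h\le C_1(1+\eta\log\frac1\nu)$ with $C_1=C_1(\kappa)$. Thus
\[
y(t)\le\mathrm e^{C_1}\nu^{1-C_1\eta}\qquad\text{on }[1,T].
\]
Choose $\eta_0$ and $\nu_0$ so small that $C_1\eta_0\le\frac1{24}$ and
$\mathrm e^{C_1}\nu_0^{1/24}\le\frac12$. Then $y\le\frac12\nu^{11/12}$, which
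improves \eqref{boot2}. By continuity, \eqref{boot2} holds for all $T<T^*$ with
$T\le1+\kappa/\nu$. It bounds $\|U\|_{W^{1,\infty}}$ uniformly on these
intervals, so $T^*>1+\kappa/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi^0=\Delta^{-1}\dive u^0$, so that $u^0=\nabla\phi^0+\PP u^0$. By
\eqref{eps}, $U^0\in H^N$. We claim that
\begin{equation}\label{used}
\sum_{k\le7}\|\w{x}^{k+\frac34}\nabla^k\sigma^0\|_{L^2}
+\sum_{k\le8}\|\w{x}^{k-\frac14}\nabla^k\phi^0\|_{L^2}\ls\ve,
\qquad\|\PP u^0\|_{H^3}\ls\delta .
\end{equation}
The first bound follows from the $L^1$ norms in \eqref{eps} and the embedding
$W^{1,1}(\R^2)\subset L^2(\R^2)$, applied to $\w{x}^{k+1}\nabla^k\sigma^0$ and
$\w{x}^k\nabla^k\phi^0$. At most $9\le N_1-2$ derivatives are involved.

For the second bound let $\zeta^0=\curl u^0$, so that
$|\widehat{\PP u^0}(\xi)|=|\widehat{\zeta^0}(\xi)|/|\xi|$. The frequencies
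$|\xi|\ge1$ are controlled by $\|\zeta^0\|_{H^2}\ls\delta$. For $|\xi|\le1$, note
that $\widehat{\zeta^0}(0)=0$ because $u^0\in L^1$, and that
\[
\|\nabla\widehat{\zeta^0}\|_{L^\infty}\ls\|\w{x}\zeta^0\|_{L^1}
\ls\|\w{x}^8\zeta^0\|_{L^5}\le\delta .
\]
Hence $|\widehat{\PP u^0}|\ls\delta$, and \eqref{used} is proved.

Suppose that $\delta>0$. By truncation and mollification, $(\sigma^0,\phi^0)$ can
be approximated arbitrarily well, in the first norm in \eqref{used}, by pairs
$(\bar\sigma^0,\bar\phi^0)\in C_0^\infty$. That norm dominates both the weighted
norm in \eqref{data} and the $H^3$ norm of $(\sigma^0,\nabla\phi^0)$. So we can
choose $\bar U^0=(\bar\sigma^0,\nabla\bar\phi^0)$ such that, with an absolute
constant $C_0$,
\[
\sum_{k\le7}\|\w{x}^{k+\frac34}\nabla^k\bar U^0\|_{L^2}\le C_0\ve_0,\qquad
\|U^0-\bar U^0\|_{H^3}\le C_0\delta .
\]
Let $\eta_0,\nu_0$ be the constants of Theorem~\ref{thm:stab} for $C_0\kappa$,
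and set $\ve_0=\eta_0/C_0$ and $\delta_0=\nu_0/C_0$. That theorem, with $s=N$ and
$\nu=C_0\delta$, gives a solution $U\in C([0,\kappa/\delta];H^N)$ of
\eqref{reduced} with $|\sigma|\le\frac12$. Then $\rho=\bar\rho/(1-\sigma)$ and
$u$ solve \eqref{Euler}--\eqref{Chaplygin}, and
$\rho-\bar\rho=\bar\rho\sigma/(1-\sigma)\in C([0,\kappa/\delta];H^N)$.

If $\delta=0$, the same argument applies with any number in $(0,\delta_0]$ in
place of $\delta$, so the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alinhac93} S. Alinhac, \emph{Temps de vie des solutions r\'eguli\`eres
des \'equations d'Euler compressibles axisym\'etriques en dimension deux},
Invent. Math. \textbf{111} (1993), 627--670.

\bibitem{Alinhac01} S. Alinhac, \emph{The null condition for quasilinear wave
equations in two space dimensions I}, Invent. Math. \textbf{145} (2001),
597--618.

\bibitem{BC99} H. Bahouri, J.-Y. Chemin, \emph{\'Equations d'ondes
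quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. \textbf{121}
(1999), 1337--1377.

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, \emph{Remarks on the breakdown of
smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94}
(1984), 61--66.

\bibitem{CLM18} Y. Cai, Z. Lei, N. Masmoudi, \emph{Global well-posedness for 2D
nonlinear wave equations without compact support}, J. Math. Pures Appl.
\textbf{114} (2018), 211--234.

\bibitem{CLXZ} X. Cheng, D. Li, J. Xu, D. Zha, \emph{Global wellposedness for 2D
quasilinear wave without Lorentz}, arXiv:2105.10928.

\bibitem{DH03} A. Dutrifoy, T. Hmidi, \emph{The incompressible limit of solutions
of the two-dimensional compressible Euler system with degenerating initial data},
C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 471--474.

\bibitem{GY} M. Gao, H. Yin, \emph{Global classical solutions to 3D irrotational
compressible Euler equations of Chaplygin gases with weakly decaying initial
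data}, arXiv:2608.13166.

\bibitem{HS12} T. Hmidi, S. Sulaiman, \emph{Incompressible limit for the 2D
isentropic Euler system with critical initial data}, arXiv:1203.3871.

\bibitem{HY19} F. Hou, H. Yin, \emph{Global smooth axisymmetric solutions to 2D
compressible Euler equations of Chaplygin gases with non-zero vorticity},
J. Differential Equations \textbf{267} (2019), 3114--3161.

\bibitem{HY20} F. Hou, H. Yin, \emph{Global small data smooth solutions of 2-D
null-form wave equations with non-compactly supported initial data},
J. Differential Equations \textbf{268} (2020), 490--512.

\bibitem{HY21} F. Hou, H. Yin, \emph{Long time existence of smooth solutions to
2D compressible Euler equations of Chaplygin gases with non-zero vorticity},
arXiv:2102.12038.

\bibitem{KS96} S. Klainerman, T. C. Sideris, \emph{On almost global existence for
nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. \textbf{49} (1996),
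307--321.

\bibitem{Li} D. Li, \emph{Uniform estimates for 2D quasilinear wave},
arXiv:2106.06419.

\bibitem{LR10} H. Lindblad, I. Rodnianski, \emph{The global stability of
Minkowski space-time in harmonic gauge}, Ann. of Math. (2) \textbf{171} (2010),
1401--1477.

\bibitem{Majda} A. Majda, \emph{Compressible fluid flow and systems of
conservation laws in several space variables}, Applied Mathematical Sciences
\textbf{53}, Springer-Verlag, New York, 1984.

\bibitem{Sideris97} T. C. Sideris, \emph{Delayed singularity formation in 2D
compressible flow}, Amer. J. Math. \textbf{119} (1997), 371--422.

\bibitem{ST06} T. C. Sideris, B. Thomases, \emph{Local energy decay for solutions
of multi-dimensional isotropic symmetric hyperbolic systems}, J. Hyperbolic
Differ. Equ. \textbf{3} (2006), 673--690.

\bibitem{Strichartz} R. S. Strichartz, \emph{Restrictions of Fourier transforms
to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J.
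\textbf{44} (1977), 705--714.

\bibitem{WZZ} D. Wei, Z. Zhang, W. Zhao, \emph{Global existence of the
two-dimensional axisymmetric Euler equations for the Chaplygin gas with large
angular velocities}, Adv. Nonlinear Stud. \textbf{22} (2022),
doi:10.1515/ans-2022-0031.

\end{thebibliography}
\end{document}
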